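\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\QC}{\mathcal{QC}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Removing quasiconformal orbits without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Bochi's theorem that a generic
continuous linear cocycle over a zero-dimensional system has no
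quasiconformal orbit. The proof uses no towers and does not need the
original assumption that there are finitely many periodic points of each
period. It also extends to finite-dimensional systems with countably many
periodic points.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, $T$ is a homeomorphism of a compact metric space $X$,
the field $\F$ is $\R$ or $\C$, and $d\ge 2$. A continuous map
$F\colon X\to\GL(d,\F)$ generates a \emph{linear cocycle} over $T$: one sets
$F^{(0)}(x):=I$ and, for $n\ge1$,
\[
F^{(n)}(x):=F(T^{n-1}x)\cdots F(Tx)F(x),\qquad
F^{(-n)}(x):=F^{(n)}(T^{-n}x)^{-1}.
\]
The space $C^0(X,\GL(d,\F))$ of these maps carries the topology of uniform
convergence.

The distortion of an invertible matrix $A$ is measured by its
\emph{condition number} $\kappa(A):=\|A\|\,\|A^{-1}\|$, which satisfies
\begin{equation}\label{e.kappa}
\kappa(A^{-1})=\kappa(A),\qquad \kappa(AB)\le\kappa(A)\,\kappa(B).
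\end{equation}
The orbit of $x$ is \emph{quasiconformal} for $F$ if
$\sup_{n\in\Z}\kappa(F^{(n)}(x))<\infty$. We write $\QC$ for the set of
cocycles that have at least one such orbit.

Nassiri, Rajabzadeh, and Reshadat \cite{NRR} found that, over a full shift,
the existence of quasiconformal orbits can survive all small H\"older
perturbations. They asked whether it can survive all small continuous
perturbations. For $\GL(2,\R)$ it can, for a simple reason: it is enough to
have an \emph{elliptic} periodic point, one whose return matrix has no real
eigenvalue. Setting that case aside, Bochi \cite[Theorem~1.1]{Bochi} gave a
negative answer when $X$ is \emph{zero-dimensional} (that is, has a basis of
clopen sets) and $T$ has finitely many periodic points of each period. We
give a new proof of his theorem, in which the second assumption plays no role.

\begin{theorem}\label{t.main}
Let $T$ be a homeomorphism of a zero-dimensional compact metric space $X$,
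let $\F\in\{\R,\C\}$, and let $d\ge2$. If $(\F,d)=(\R,2)$, suppose that $T$
has no periodic points. Then $\QC$ is a meager subset of $C^0(X,\GL(d,\F))$.
\end{theorem}

\begin{remark}
In the excluded case, the same proof shows that a generic cocycle has a
quasiconformal orbit only if it has an elliptic periodic point: see
Remark~\ref{r.elliptic}.
\end{remark}

It is easy to create distortion along one long orbit segment, and hence along
all nearby segments. The problem is that the perturbations designed for
different segments conflict where the segments overlap. The proof in
\cite{Bochi}, the only earlier one that we know of, prevents conflicts by
partitioning $X$ into clopen towers, each of which retains for a long time any
orbit that enters it. That partition is built from a marker lemma, the
Kakutani--Rokhlin construction, and special neighborhoods of the periodic
orbits \cite[Sections~2--4]{Bochi}. Whether towers can be avoided is left open
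in \cite[Section~6]{Bochi}.

Here we allow the conflicts. We list finitely many local perturbations in any
order, and at each point we use the first one that applies there. Many
segments may be spoiled by this rule. On each orbit, however, the first-listed
perturbation that the orbit meets is never overruled, and one intact segment
per orbit is all that we need. Since no sets are required to be disjoint,
periodic points are no obstacle.

We retain two ideas from \cite[Section~5]{Bochi}: the Baire category scheme,
and rescaling by $1+\epsilon$ relative to a subspace carried along an orbit.
Giving precedence to the earlier members of a clopen cover is familiar from
proofs of Krieger's marker lemma \cite{Krieger,Down}, where it is used
inductively to produce disjoint sets. No result from these papers is used in
our proof.

Section~\ref{s.order} contains the lemma on ordered covers, which involves no
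cocycles. Section~\ref{s.proof} contains the linear algebra and the proof of
Theorem~\ref{t.main}. Section~\ref{s.comments}, which is not needed for that
proof, treats spaces of positive dimension.

\medskip
\noindent\textbf{Notations:} Orbits are two-sided, and $\|\cdot\|$ is the
Euclidean operator norm. The set of continuous maps $P$ from $X$ to the
$d\times d$ matrices over $\F$ with $\sup_X\|P\|\le1$ is denoted by $\cP$.

\section{Ordered covers}\label{s.order}

Let $V_1,\dots,V_m$ be sets that cover $X$, and let $N\ge1$. Define the
\emph{rank} of a point $y\in X$ by
\begin{equation}\label{e.rank}
r(y):=\min\bigl\{\,i : y\in V_i\cup TV_i\cup\dots\cup T^{N-1}V_i\,\bigr\}.
\end{equation}
If the sets $V_i$ are clopen, then $r$ is locally constant.

\begin{lemma}\label{l.order}
For every orbit there are an index $i$ and a point $y$ of the orbit such that
\[
y\in V_i\qquad\text{and}\qquad r(y)=r(Ty)=\dots=r(T^{N-1}y)=i.
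\]
\end{lemma}

\begin{proof}
Let $i$ be the least value of $r$ on the orbit. The orbit meets an iterate of
$V_i$, so it contains a point $y\in V_i$. For $0\le j<N$ we have
$r(T^jy)\le i$ by \eqref{e.rank}, and $r(T^jy)\ge i$ by the choice of $i$.
\end{proof}

\section{Distorting every orbit}\label{s.proof}

We begin with a single orbit segment. As in Theorem~\ref{t.main}, we assume
that $T$ has no periodic points if $(\F,d)=(\R,2)$. Given a cocycle $F$ and a
number $0<\epsilon<1$, each $P\in\cP$ defines a new cocycle
\[
F_P(y):=F(y)\bigl(I+\epsilon P(y)\bigr).
\]
These matrices are invertible, and $\|F_P(y)-F(y)\|\le\epsilon\|F(y)\|$.

\begin{lemma}\label{l.segment}
Let $M,N\ge1$ be integers with $(1+\epsilon)^N>M^2$. For every $x\in X$ there
is $P\in\cP$ such that $\kappa\bigl(F_P^{(N)}(x)\bigr)>M$.
\end{lemma}

\begin{proof}
Choose a subspace $E_0\subset\F^d$ with $0<\dim E_0<d$. If $x$ is periodic,
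of least period $\ell$, choose it invariant under $F^{(\ell)}(x)$. This is
possible because in that case $(\F,d)\ne(\R,2)$, while every complex matrix
has an invariant line and every real matrix has an invariant line or plane.

The subspace $E_j:=F^{(j)}(x)E_0$ then depends only on the point $T^jx$. For
$0\le j<N$, let $P(T^jx)$ be the orthogonal projection onto $E_j$. Extend $P$
from this finite set to an element of $\cP$, using bump functions with
disjoint supports.

Both $F(T^jx)$ and $F_P(T^jx)$ map $E_j$ onto $E_{j+1}$. On $E_j$, the second
map is $1+\epsilon$ times the first. Their difference takes values in
$E_{j+1}$, so they induce the same map $\F^d/E_j\to\F^d/E_{j+1}$. Hence the
matrix
\[
B:=F^{(N)}(x)^{-1}\,F_P^{(N)}(x)
\]
acts as the scalar $(1+\epsilon)^N$ on $E_0$ and as the identity on
$\F^d/E_0$. Thus $(1+\epsilon)^N$ and $1$ are eigenvalues of $B$, which gives
$\|B\|\ge(1+\epsilon)^N$ and $\|B^{-1}\|\ge1$. By \eqref{e.kappa},
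\[
M^2<\kappa(B)\le
\kappa\bigl(F^{(N)}(x)\bigr)\,\kappa\bigl(F_P^{(N)}(x)\bigr).
\]
One of the two factors exceeds $M$, so either the zero map or $P$ is as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For each integer $M\ge1$, let $\cU_M$ be the set of cocycles $G$ such that
every orbit contains a point $y$ with $\kappa(G^{(n)}(y))>M$ for some
$n\ge1$. If $\kappa(G^{(n)}(x))\le C$ for all $n\in\Z$, then
\[
\kappa\bigl(G^{(n)}(T^kx)\bigr)
=\kappa\bigl(G^{(n+k)}(x)\,G^{(k)}(x)^{-1}\bigr)\le C^2
\quad\text{for all } n,k\in\Z .
\]
So $\QC$ is disjoint from $\bigcap_M\cU_M$, and it suffices to show that each
$\cU_M$ is open and dense.

\emph{Openness.} A cocycle $G$ belongs to $\cU_M$ exactly when the open sets
$\{x:\kappa(G^{(n)}(T^kx))>M\}$, with $n\ge1$ and $k\in\Z$, cover $X$. By
compactness, this means that for some $L$,
\[
\min_{x\in X}\ \max_{1\le n\le L,\ |k|\le L}\
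\kappa\bigl(G^{(n)}(T^kx)\bigr)>M.
\]
The left-hand side is a continuous function of $G$.

\emph{Density.} Fix a cocycle $F$ and $0<\epsilon<1$, and take $N$ with
$(1+\epsilon)^N>M^2$. For each $x\in X$, the inequality provided by
Lemma~\ref{l.segment} persists, with the same $P$, on a clopen neighborhood
of $x$. By compactness, there are clopen sets $V_1,\dots,V_m$ covering $X$ and
maps $P_1,\dots,P_m\in\cP$ such that
\begin{equation}\label{e.local}
\kappa\bigl(F_{P_i}^{(N)}(y)\bigr)>M\quad\text{for all } y\in V_i .
\end{equation}
Let $r$ be the rank \eqref{e.rank} of this cover, and put
\begin{equation}\label{e.glue}
P(y):=P_{r(y)}(y).
\end{equation}
Since $r$ is locally constant, $P\in\cP$. By Lemma~\ref{l.order}, every orbit
contains a point $y$ of some $V_i$ such that $P$ agrees with $P_i$ at
$y,Ty,\dots,T^{N-1}y$. Then $F_P^{(N)}(y)=F_{P_i}^{(N)}(y)$, and this matrix
has condition number greater than $M$ by \eqref{e.local}. Therefore
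$F_P\in\cU_M$. As $\sup_X\|F_P-F\|\le\epsilon\sup_X\|F\|$ and $\epsilon$ is
arbitrary, $F$ lies in the closure of $\cU_M$.
\end{proof}

\begin{remark}\label{r.elliptic}
The restriction on $(\F,d)$ was used only to choose $E_0$. Suppose that
$(\F,d)=(\R,2)$ and allow periodic points. If none of them is elliptic for
$F$, then every return matrix has an invariant line, and the proof still gives
$F\in\overline{\cU_M}$ for all $M$. So the elements of $\QC$ without elliptic
periodic points lie in the meager set
$\bigcup_M\bigl(\overline{\cU_M}\setminus\cU_M\bigr)$.
\end{remark}

\section{Further comments}\label{s.comments}

Bochi asks in \cite[Section~6]{Bochi} whether his results hold on spaces of
finite topological dimension. For the theorem on cocycles, one more step gives
a positive answer.

Call a Borel set \emph{null} if it has measure zero for every $T$-invariant
Borel probability measure. The system $(X,T)$ has the \emph{small boundary
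property} if $X$ has a basis of open sets with null boundaries. By work of
Kulesza \cite{Kulesza} and Lindenstrauss \cite[Theorem~3.3]{Lind}, this
property holds whenever $X$ is finite-dimensional and the set of periodic
points has dimension at most zero, in particular whenever that set is
countable; see \cite[Section~2.3]{BD} for this formulation.

\begin{theorem}\label{t.sbp}
Theorem~\ref{t.main} remains true if the zero-dimensionality of $X$ is
replaced by the small boundary property of $(X,T)$.
\end{theorem}

\begin{proof}
Only the proof of density changes. Choose the sets $V_i$ in \eqref{e.local}
open and with null boundaries. The map $P$ in \eqref{e.glue} is then
continuous outside the closed null set
$Z:=\bigcup_{i=1}^m\bigcup_{j=0}^{N-1}T^j(\partial V_i)$. If $Z$ is empty, we
conclude as before. Otherwise, define $F_P^{(N)}$ by the same formulas, and for
$\delta>0$ consider the open set
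\[
Y_\delta:=\bigl\{\,y : \dist(T^jy,Z)>\delta \text{ for } 0\le j<N,
\text{ and } \kappa\bigl(F_P^{(N)}(y)\bigr)>M\,\bigr\}.
\]
By Lemma~\ref{l.order} and \eqref{e.local}, every orbit that avoids $Z$ meets
$Y:=\bigcup_{\delta>0}Y_\delta$. The closure of an arbitrary orbit carries an
invariant probability measure, so it contains an orbit that avoids $Z$. Since
$Y$ is open, it follows that every orbit meets $Y$. Thus the open sets
$\bigcup_{k\in\Z}T^kY_\delta$, which increase as $\delta$ decreases, cover
$X$. By compactness, there is a single $\delta$ such that every orbit meets
$Y_\delta$.

Let $\varphi:=\min\{1,\dist(\cdot,Z)/\delta\}$. Then $\varphi P\in\cP$, and
$F_{\varphi P}^{(N)}=F_P^{(N)}$ on $Y_\delta$. Hence $F_{\varphi P}\in\cU_M$.
\end{proof}

In infinite dimension the conclusion can fail, even without periodic points.

\begin{example}
Let $D$ be the set of $d\times d$ matrices over $\F$ of norm at most $1/2$. On
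$X:=D^{\Z}\times(\R/\Z)$, let $T$ be the product of the left shift and an
irrational rotation, and let $F(a,t):=I+a_0$. If $G$ is a cocycle with
$\sup_X\|G-F\|\le1/2$, then
\[
a\longmapsto\bigl((F-G)(T^n(a,0))\bigr)_{n\in\Z}
\]
is a continuous self-map of $D^{\Z}$. This is a compact convex subset of a
locally convex space, so the Schauder--Tychonoff theorem provides a fixed
point $a$. Since $F(T^n(a,0))=I+a_n$, we get $G(T^n(a,0))=I$ for all $n\in\Z$.
Thus $F$ is an interior point of $\QC$.
\end{example}

\begin{thebibliography}{9}

\bibitem{Bochi}
J.~Bochi, \emph{Removing quasiconformal orbits}, Studia Math., published
online 31 March 2026, doi:10.4064/sm250717-14-11; arXiv:2507.13519.

\bibitem{BD}
D.~Burguet and T.~Downarowicz, \emph{Uniform generators, symbolic extensions
with an embedding, and structure of periodic orbits}, J. Dynam. Differential
Equations \textbf{31} (2019), 815--852; arXiv:1705.08829.

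\bibitem{Down}
T.~Downarowicz, \emph{Minimal models for noninvertible and not uniquely
ergodic systems}, Israel J. Math. \textbf{156} (2006), 93--110.

\bibitem{Krieger}
W.~Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic
Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem{Kulesza}
J.~Kulesza, \emph{Zero-dimensional covers of finite dimensional dynamical
systems}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 939--950.

\bibitem{Lind}
E.~Lindenstrauss, \emph{Lowering topological entropy}, J. Anal. Math.
\textbf{67} (1995), 231--267.

\bibitem{NRR}
M.~Nassiri, H.~Rajabzadeh, and Z.~Reshadat, \emph{Cocycles with
quasi-conformality I: Stability and abundance}, preprint. Theorem~B and
Question~8.2, as reported in \cite[Section~1]{Bochi}.

\end{thebibliography}

\end{document}
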